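\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\newtheorem{rem}{\textbf{Remark}}

\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title{Plane rotations and integrability of contact magnetic geodesic flows on $V_{n,2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Jovanovi\'c's theorem on the non-commutative
integrability of contact magnetic geodesic flows of $SO(n)$--invariant metrics on the
Stiefel variety $V_{n,2}$. The invariant tori are obtained directly from the normal form
of the skew-symmetric momentum matrix, by one argument for all $n\ge 3$. We also show that
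the energy and the momentum generate a complete algebra of integrals with exactly one
exception, the normal metric without a magnetic field, where the energy has to be replaced
by a linear integral. The proof covers the sub-Riemannian flows as
well.\footnote{{\sc msc:} 37J35; 53D25; 53C17. {\sc keywords:} magnetic geodesic flows;
non-commutative integrability; momentum mapping; Stiefel variety.}
\end{abstract}

\section{Introduction}

Let $V_{n,2}$, $n\ge 3$, be the Stiefel variety of orthonormal pairs $(\e_1,\e_2)$ in
$\R^n$. The group $SO(n)$ acts on it transitively and preserves the contact form
\[
\alpha=-\langle \e_2,d\e_1\rangle
=\frac12\big(\langle \e_1,d\e_2\rangle-\langle \e_2,d\e_1\rangle\big).
\]
An invariant metric and the magnetic field $\eta\,d\alpha$, $\eta\in\R$, therefore define
a Hamiltonian system on $T^*V_{n,2}$ with a conserved momentum $\Phi_\eta\in so(n)$.

By a theorem of Jovanovi\'c \cite[Theorem 1]{Jo}, this system is integrable in the
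non-commutative sense: the Hamiltonian and the entries of $\Phi_\eta$ generate a complete
algebra of integrals, with invariant tori of dimension $3$ for $n\ge4$ and $2$ for $n=3$.
The proof in \cite{Jo}, the only one known to us, takes place in the Poisson algebra of
all $SO(n)$--invariant functions. It combines the completeness theorem of Bolsinov and
Jovanovi\'c \cite{BJ2003, BJ2008}, the description of the invariant functions \cite{FJ},
the fact that $(SO(n),SO(n-2))$ is an almost spherical pair \cite{MS}, and the
independence of the Casimir functions $\tr\Phi_\eta^2$ and $\tr\Phi_\eta^4$. The case
$n=3$ is treated separately, and the tori come from the non-commutative integration
theorem \cite{MF, N}.

In this note we prove the theorem without any of these results (Theorem \ref{T}, Section
\ref{sec3c}). With $d=\min\{n,4\}$, the argument is the following count.

\begin{itemize}
\item A generic level set $\Phi_\eta=\mu$ has dimension $d$.

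\item The normal form of the matrix $\mu$ provides $d-2$ commuting plane rotations, which
preserve this level set and the energy.

\item Fixing the energy leaves $d-1$ dimensions. They are filled by the $d-2$ rotations
and the flow itself.
\end{itemize}

The last step requires the energy to be independent of $\Phi_\eta$. This is used without
verification in \cite{Jo}, and it fails in exactly one case, the normal metric with
$\eta=0$ (Lemma \ref{L3}, Section \ref{sec3b}). There the list of generators given in
\cite{Jo} needs a correction, after which the same proof applies. The notation is fixed in
Section \ref{sec2}, where we also derive the momentum mappings in order to keep the text
self-contained.

\section{The magnetic cotangent bundle of $V_{n,2}$}\label{sec2}

\subsection{Invariant Hamiltonians and complete algebras}

We use the notation of \cite{Jo}. The phase space $M=T^*V_{n,2}$, of dimension $4n-6$,
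consists of the points $x=(\e_1,\e_2,\p_1,\p_2)\in V_{n,2}\times\R^{2n}$ with
\[
\langle \e_1,\p_1\rangle=\langle \e_2,\p_2\rangle
=\langle \e_1,\p_2\rangle+\langle \e_2,\p_1\rangle=0.
\]
Its twisted symplectic form is
\[
\omega_\eta=d\theta,\qquad
\theta=\langle \p_1,d\e_1\rangle+\langle \p_2,d\e_2\rangle+\eta\,\alpha .
\]
Hamiltonian vector fields are defined by $i_{X_f}\omega_\eta=-df$, and $W^\omega$ denotes
the $\omega_\eta$--orthogonal complement of a subspace $W\subset T_xM$. Put
\[
\Psi=\langle \e_1,\p_2\rangle-\langle \e_2,\p_1\rangle,
\qquad\text{so that}\qquad
\langle \e_1,\p_2\rangle=-\langle \e_2,\p_1\rangle=\frac12\Psi .
\]

The invariant metrics $ds^2_a$ of \cite{Jo} have the Hamiltonians
\begin{equation}\label{Ha}
H_a=\frac{a_1}2|\p_1|^2+\frac{a_2}2|\p_2|^2-\frac{a_3}4\Psi^2
+a_4\langle \p_1,\p_2\rangle .
\end{equation}
For $n=3$ there is a larger family $ds^2_b$, whose Hamiltonians $H_b$ are the quadratic
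forms with constant coefficients in the fibre coordinates
\begin{equation}\label{Hb}
w_1=\langle \p_1,\e_1\times\e_2\rangle,\qquad
w_2=\langle \p_2,\e_1\times\e_2\rangle,\qquad \Psi .
\end{equation}
We shall not need positive definiteness. \emph{From now on, $H$ is any non-zero function
of the form $H_a$ or, for $n=3$, of the form $H_b$.}

Let $\mathcal F$ be an algebra of functions closed under the Poisson bracket, and let
$W_x=\Span\{X_f(x)\,\vert\, f\in\mathcal F\}$. Then $W_x^\omega$ is the common kernel of
the differentials $df(x)$, $f\in\mathcal F$. The algebra is \emph{complete} if, on an open
dense set, $W_x$ has constant dimension and
\begin{equation}\label{complete}
W_x^\omega\subset W_x .
\end{equation}
This is the usual condition $\mathrm{ddim}\,\mathcal F+\mathrm{dind}\,\mathcal F=\dim M$,
as the two summands are $\dim W_x$ and $\dim (W_x\cap W_x^\omega)$. A system with a
complete algebra of first integrals is called \emph{completely integrable in the
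non-commutative sense} (see \cite{MF, N, BJ2003}).

\subsection{The momentum mappings}

We write $u\wedge v=uv^T-vu^T\in so(n)$ and
$\langle\xi,\zeta\rangle=-\frac12\tr(\xi\zeta)$, so that
$\langle u\wedge v,\xi\rangle=\langle u,\xi v\rangle$. The action of $SO(n)$ on $M$, and
the action of $SO(2)$ that rotates the pairs $(\e_1,\e_2)$ and $(\p_1,\p_2)$
simultaneously, are generated by the vector fields
\[
\xi x=(\xi\e_1,\xi\e_2,\xi\p_1,\xi\p_2),\quad \xi\in so(n),
\qquad Z=(-\e_2,\e_1,-\p_2,\p_1).
\]
Thus $so(n)x=\{\xi x\,\vert\,\xi\in so(n)\}$ is the tangent space to the orbit of $x$. The
following formulas are known (see \cite{FJ, Jo}).

\begin{lem}\label{L1}
The fields $Z$ and $\xi x$ are the Hamiltonian vector fields of $\Psi$ and
$\langle\Phi_\eta,\xi\rangle$, respectively, where
\begin{equation}\label{Phi}
\Phi_\eta=\p_1\wedge\e_1+(\p_2+\eta\,\e_1)\wedge\e_2 .
\end{equation}
\end{lem}

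\noindent\emph{Proof.}
Both actions preserve $\theta$. By Cartan's formula, a vector field $Y$ that preserves
$\theta$ has the Hamiltonian $\theta(Y)$. Here $\theta(Z)=\Psi+\eta$ and
$\theta(\xi x)=\langle\Phi_\eta,\xi\rangle$.
\hfill$\Box$

\medskip

From Lemma \ref{L1} and the identity $\Phi_\eta(Rx)=R\,\Phi_\eta(x)R^T$, $R\in SO(n)$, we
get
\begin{equation}\label{kernel}
\ker d\Phi_\eta(x)=(so(n)x)^\omega,\qquad d\Phi_\eta(\xi x)=[\xi,\Phi_\eta(x)].
\end{equation}
The second relation shows that the linear span of the entries $\Phi_\eta^{ij}$ is closed
under the Poisson bracket. By Lemma \ref{L1}, these entries commute with every
$SO(n)$--invariant function (the Noether theorem). Finally, expanding the scalar products
gives
\begin{equation}\label{norms}
|\Phi_0|^2=|\p_1|^2+|\p_2|^2+\frac12\Psi^2,\qquad
|\Phi_\eta|^2=|\Phi_0|^2+2\eta\Psi+\eta^2 .
\end{equation}
Since $|\Phi_\eta-\Phi_0|=|\eta|$, the first identity shows that $\Phi_\eta$ is a proper
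map. The Hamiltonians $\frac\nu2|\Phi_0|^2$, $\nu>0$, are those of the \emph{normal
metric}.

\section{Invariant tori and non-commutative integrability}\label{sec3}

\subsection{Level sets of the momentum and plane rotations}\label{sec3a}

Recall that $d=\min\{n,4\}$. For $n\ge4$, let $U\subset M$ be the open dense set where
$\e_1,\e_2,\p_1,\p_2$ are linearly independent, and let $E_x\subset\R^n$ be their span. By
\eqref{Phi}, $U$ is the set where the matrix $\Phi_\eta(x)$ has rank $4$, and $E_x$ is the
image of this matrix. For $n=3$, put $U=M$ and $E_x=\R^3$. In both cases $U$ is a union of
level sets of $\Phi_\eta$, and on each of them $E_x$ is a fixed $d$--dimensional space.

\begin{lem}\label{L2}
A non-empty level set $N=\Phi_\eta^{-1}(\mu)\subset U$ is a compact $d$--dimensional
manifold with $T_xN=(so(n)x)^\omega$. The matrix $\mu$ is a linear combination of $d-2$
commuting matrices $\xi_k\in so(n)$ whose vector fields $\xi_kx$ are tangent to $N$ and
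linearly independent at every point of $N$.
\end{lem}

\noindent\emph{Proof.}
For $x\in U$, we have $\xi x=0$ if and only if $\xi$ vanishes on $E_x$. (For $n=3$, a
skew-symmetric matrix that annihilates $\e_1$ and $\e_2$ is zero.) Hence
\[
\dim so(n)x=\dim so(n)-\dim so(n-d)=(4n-6)-d .
\]
By \eqref{kernel}, $\ker d\Phi_\eta$ has dimension $d$ throughout $U$. The first claim
follows from the constant rank theorem and the properness of $\Phi_\eta$.

In a suitable orthonormal basis $\uu_1,\dots,\uu_d$ of $E_x$, the matrix $\mu$ takes the
normal form
\[
\mu=\lambda_1\,\uu_1\wedge\uu_2\quad (d=3),\qquad
\mu=\lambda_1\,\uu_1\wedge\uu_2+\lambda_2\,\uu_3\wedge\uu_4\quad (d=4).
\]
Take $\xi_k=\uu_{2k-1}\wedge\uu_{2k}$. These matrices commute with each other and with
$\mu$, so the fields $\xi_kx$ are tangent to $N$ by \eqref{kernel}. They are independent,
since no non-trivial combination of the $\xi_k$ vanishes on $E_x$.
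\hfill$\Box$

\subsection{Independence of the energy}\label{sec3b}

We call the system \emph{exceptional} if $\eta=0$ and $H$ is a multiple of $|\Phi_0|^2$,
and we set
\begin{equation}\label{F}
F=\Psi\quad\text{in the exceptional case},\qquad F=H\quad\text{in all other cases}.
\end{equation}

\begin{lem}\label{L3}
We have $X_F(x)\notin so(n)x$ on an open dense subset of $M$.
\end{lem}

\noindent\emph{Proof.}
An invariant function $G$ is constant on the orbits, so $X_F(x)\notin so(n)x$ wherever
$X_F(G)\ne0$. It is thus enough to find $G$ such that $X_F(G)$ is a non-zero polynomial on
each fibre of $T^*V_{n,2}$. For $Q=\langle\p_1,\p_2\rangle$ we have
\[
X_\Psi(Q)=Z(Q)=|\p_1|^2-|\p_2|^2,
\]
which settles the exceptional case. Now let $F=H$. Since $X_H(\Psi)=-Z(H)$, we can take
$G=\Psi$ unless $Z(H)\equiv0$.

Suppose that $Z(H)\equiv0$. Then $H$ is a linear combination of $|\p_1|^2+|\p_2|^2$ and
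$\Psi^2$. For \eqref{Ha} this follows from
\[
Z(H_a)=(a_2-a_1)\langle\p_1,\p_2\rangle+a_4\big(|\p_1|^2-|\p_2|^2\big).
\]
For $H_b$ it holds because, in the coordinates \eqref{Hb}, $Z$ rotates $(w_1,w_2)$ and
fixes $\Psi$, while $w_1^2+w_2^2=|\p_1|^2+|\p_2|^2-\frac12\Psi^2$. So, by \eqref{norms},
there are constants $\nu,c$ with
\[
H=\frac\nu2|\Phi_0|^2+\frac c2\Psi^2
=\frac\nu2\big(|\Phi_\eta|^2-\eta^2\big)+\frac c2\Psi^2-\nu\eta\Psi .
\]
As $Q$ commutes with $\Phi_\eta$, we obtain
\[
X_H(Q)=(c\Psi-\nu\eta)\big(|\p_1|^2-|\p_2|^2\big).
\]
This polynomial is zero only if $c=\nu\eta=0$. Since $H\ne0$, that is the exceptional
case. Hence we can take $G=Q$.
\hfill$\Box$

\subsection{Integrability of the magnetic flows}\label{sec3c}

\begin{teo}\label{T}
Let $n\ge3$ and $\eta\in\R$. The flow of $H$ on $(T^*V_{n,2},\omega_\eta)$, in particular
the magnetic geodesic flow of any of the metrics $ds^2_a$, $ds^2_b$, is completely
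integrable in the non-commutative sense. More precisely:

(i) Outside the exceptional case, $H$ and the $\Phi_\eta^{ij}$ generate a complete algebra
of first integrals. In the exceptional case they do not, but $\Psi$ and the $\Phi_0^{ij}$
do.

(ii) An open dense subset of $T^*V_{n,2}$ is filled by invariant isotropic tori, connected
components of level sets of this complete algebra, on which the motion is linear. Their
dimension is $3$ for $n\ge4$ and $2$ for $n=3$.
\end{teo}

\noindent\emph{Proof.}
(i) Let $F$ be given by \eqref{F}. By the Noether theorem, $F$ and the $\Phi_\eta^{ij}$
are first integrals, and the algebra they generate is closed under the Poisson bracket. For
this algebra,
\[
W_x=so(n)x+\R X_F(x),\qquad W_x^\omega=\ker d\Phi_\eta(x)\cap\ker dF(x).
\]
By Lemma \ref{L3}, the open set $U'=\{x\in U\,\vert\,X_F(x)\notin so(n)x\}$ is dense. Let
$x\in U'$. By Lemma \ref{L2}, $W_x$ has codimension $d-1$, so $\dim W_x^\omega=d-1$. The
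$d-1$ vectors
\begin{equation}\label{frame}
\xi_kx\quad(1\le k\le d-2),\qquad X_F(x)
\end{equation}
are independent and are annihilated by $d\Phi_\eta$ and $dF$. They therefore form a basis
of $W_x^\omega$. All of them lie in $W_x$, which proves \eqref{complete}.

In the exceptional case $H$ is a function of $\Phi_0$, so the Hamiltonian vector fields of
$H$ and the $\Phi_0^{ij}$ span only $so(n)x$. On $U'$ the vector $X_\Psi(x)$ lies in
$(so(n)x)^\omega$ but not in $so(n)x$. Thus these functions do not generate a complete
algebra.

(ii) Let $N$ be as in Lemma \ref{L2}. Since $T_xN=(so(n)x)^\omega$, the regular points of
$F\vert_N$ are exactly the points of $N\cap U'$. Let $T$ be a connected component of a
regular level of $F\vert_N$. It is a compact manifold of dimension $d-1$ with the tangent
spaces $W_x^\omega$, so it is isotropic by \eqref{complete}. The fields \eqref{frame} form
a frame on $T$. They commute, because the $\xi_k$ commute and $X_F$ is $SO(n)$--invariant.
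A compact connected manifold with a frame of commuting vector fields is a torus, with
angular coordinates in which these fields are constant \cite[\S49]{Ar}. The field $X_H$ is
constant in the same coordinates: either $H=F$, or $H=\frac\nu2|\Phi_0|^2$, $\eta=0$, and
$X_H(x)=\nu\mu x=\nu\sum_k\lambda_k\xi_kx$ on $N$.

These tori fill the union of those level sets of $(\Phi_\eta,F)$ that lie entirely in
$U'$. The union is open, since $(\Phi_\eta,F)$ is proper and hence closed. It is dense,
since $F\vert_N$ is an open map near each point of $N\cap U'$ and its regular values are
dense by Sard's theorem.
\hfill$\Box$

\medskip

Several ingredients of the proof have well-known sources. The first identity in
\eqref{kernel} is standard and also underlies the completeness theorem of \cite{BJ2003}.
The generic isotropy group of the $SO(n)$--action is computed in \cite[Section 2]{FJ}.
Sweeping out a torus by the flow and by the rotations about the momentum is the classical
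picture of the Euler top \cite{Ar}. For general compact groups, maximal tori play a
similar role in the reconstruction of relative periodic orbits (see \cite{FG} and
references therein).

Without a magnetic field, the study of integrable geodesic flows on $V_{n,2}$ goes back to
Thimm \cite{Th}. The integrability of the exceptional flow is also known, and with all
invariant functions as integrals one gets smaller tori (see \cite{BJ2003, FJ}). For
$\eta=0$, Lemma \ref{L3} is a Hamiltonian counterpart of the fact that geodesic orbit
metrics on $SO(n)/SO(n-2)$ are normal \cite{ASS}. The proof in \cite{ASS} also begins with
the invariance under the normalizer of the isotropy group, and it is noted in
\cite[Section 4]{FJ} that the functions $\langle\p_i,\p_j\rangle$ do not commute with
$\Psi^2$.

\begin{rem}[Sub-Riemannian flows]
The sub-Riemannian Hamiltonians considered in \cite{Jo} are of the form \eqref{Ha}, with
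$a_1+a_2=2a_3$ or $a_2=a_4=0$. They are non-zero degenerate quadratic forms in the
momenta, so they are never exceptional. Hence Theorem \ref{T} also contains
\cite[Theorem 2]{Jo}.
\end{rem}

\begin{rem}[Further metrics for $n=4$]
On $T^*V_{4,2}$ there is an invariant quadratic function that is not of the form
\eqref{Ha}, namely $D=\det(\p_1,\e_1,\p_2,\e_2)$. By \eqref{Phi}, it is the Pfaffian of
$\Phi_\eta$, so it commutes with $F$ and with the $\Phi_\eta^{ij}$. The complete algebra
found for $H_a$ therefore serves for all the Hamiltonians $H_a+a_5D$, $a_5\in\R$.
\end{rem}

\end{document}
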